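\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rb}{\overline{\mathbb{R}}{}^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{Rigid domains and extension of local quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge3$ we construct a bounded domain, diffeomorphic to a ball, on which all locally quasiconformal maps with dilatation close to $1$ are injective, but which carries local quasi-isometries, with constants arbitrarily close to $1$, that do not extend to homeomorphisms of the sphere. Thus Gehring's extension theorem for rigid plane domains fails in space. The same example shows that rigidity is not a bi-Lipschitz invariant.
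\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$ be a domain. A map $f:\Omega\to\Rn$ is a \emph{local $L$-quasi-isometry} if every point has a neighborhood on which $f$ is $L$-bi-Lipschitz. One may think of $f$ as a deformation of an elastic body with strain at most $L-1$. Two global questions arise when the strain is small. Is $f$ injective? If so, is it the restriction of a homeomorphism of the whole space? This paper is about the relation between them.

Let $L(\Omega)$ be the supremum of those $L$ for which all local $L$-quasi-isometries of $\Omega$ are injective. The domain is \emph{rigid} if $L(\Omega)>1$. For $n\ge3$ it is \emph{quasiconformally rigid} if, for some $K>1$, all locally $K$-quasiconformal maps of $\Omega$ into $\Rb=\Rn\cup\{\infty\}$ are injective. This is the stronger property, since a local $L$-quasi-isometry is locally $L^{2n-2}$-quasiconformal. John \cite{john2} proved that balls are rigid, and Martio and Sarvas \cite{MS} proved that uniform domains are rigid in both senses.

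In the plane, Gehring \cite{G1} showed that injectivity forces extendability. A bounded simply connected plane domain is rigid exactly when it is a quasidisk, and then every local $L$-quasi-isometry with $L<L(\Omega)$ extends to a bi-Lipschitz homeomorphism of $\R^2$. In other words, a plane body keeps its shape as long as the strain is below the critical value. Gehring raised the problems of identifying the rigid domains in $\Rn$ and of finding an analogue of this theorem in higher dimensions; see \cite{G1,G2}.

In space, Trotsenko \cite{T1,T2} and V\"ais\"al\"a \cite{V2} proved extension theorems for maps of small distortion on uniform domains. Astala and Heinonen \cite{AH} took up the relation between injectivity and extendability in general domains, and showed that quasiconformally rigid domains are linearly locally connected. For a quasiconformal image of a ball this condition implies uniformity \cite{V1}. So for such domains injectivity does imply extendability when the dilatation is close to $1$. It is natural to ask whether this remains true for all domains, or at least for all simply connected ones, as in the plane.

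We show that it does not, even if one assumes the stronger kind of rigidity, considers only arbitrarily small strains, and asks only for a topological extension.

\begin{theorem}\label{thm-main}
Let $n\ge3$. There are a bounded domain $\Omega\subset\Rn$, diffeomorphic to an open ball, and a number $K_0>1$ with the following properties.
\begin{itemize}
\item[(i)] Every locally $K_0$-quasiconformal map $\Omega\to\Rb$ is injective.
\item[(ii)] For every $L>1$ there is a local $L$-quasi-isometry of $\Omega$ which is not the restriction of any homeomorphism of $\Rb$.
\item[(iii)] There is a bi-Lipschitz homeomorphism $\Phi$ of $\Rn$ such that $\Phi(\Omega)$ is not rigid.
\end{itemize}
\end{theorem}

By (iii), neither kind of rigidity can be characterized, even among topological balls, by a bi-Lipschitz invariant condition such as uniformity or linear local connectedness. One part of Gehring's theorem does survive: below the critical strain, local quasi-isometries are bi-Lipschitz embeddings (Proposition~\ref{prop-bilip}). The obstruction in (ii) is topological. The closure of our domain is not a closed ball, and we make no claim about domains bounded by a topological sphere.

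The proof of the theorem uses a triangle of hinged bodies which has exactly two positions. Two pieces of the domain are linked in one position and unlinked in the other. The difficulty is that an open set has no hinges, and that replacing hinges by thinner and thinner necks destroys rigidity. We therefore embed the triangle in a porous material, constructed in Theorem~\ref{thm-material}, which accommodates a deformation of fixed size at arbitrarily small strain, but admits no large deformation. The material is obtained by alternating two operations. A labyrinth of holes divides the strain by a large constant. A truss of nearly degenerate four-bar linkages then stops large deformations, while multiplying the strain of small ones by a constant which does not depend on how tight the linkages are.

Several ingredients are familiar. Staggered barriers which lengthen paths go back to Jorge and Xavier \cite{JX}. The flat four-bar linkage is a standard example of second-order rigidity; see \cite{CW}. Interpolation between approximating transformations on Whitney cubes is the usual method in extension theorems such as those of \cite{T2,V2}.

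Section~\ref{sec-prelim} collects known results and two lemmas on removable sets. The linkages are described in Section~\ref{sec-link} and the material in Section~\ref{sec-material}. Theorem~\ref{thm-main} is proved in Section~\ref{sec-example}.

\section{Uniform domains and maps of small distortion}\label{sec-prelim}

Unless stated otherwise, $n\ge3$. A reflection reduces (i) to the sense-preserving case, so all quasiconformal maps, quasi-isometries, isometries and M\"obius maps will be sense-preserving. We write $d_U(x)=\dist(x,\partial U)$. Balls $B(x,r)$ are open, $\ell(Q)$ is the sidelength of a cube $Q$, and $tQ$ is the concentric cube with sidelength $t\ell(Q)$. The letter $C$ denotes constants which depend only on $n$.

\subsection{Extension and stability theorems}
A domain $U$ is \emph{$b$-uniform} if any $x,y\in U$ can be joined in $U$ by a curve of length at most $b|x-y|$ such that, at each point $z$ of the curve, the shorter of the two subarcs has length at most $b\,d_U(z)$. Bounded Lipschitz domains are uniform. In the next theorem the injectivity is from \cite{MS} and the extension is from \cite{T1,T2}; see also \cite[Section 6]{V2}.

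\begin{cited}[Martio--Sarvas, Trotsenko]\label{thmA}
For $b\ge1$ and $K'>1$ there is $K=K(n,b,K')>1$ such that every locally $K$-quasiconformal map of a bounded $b$-uniform domain into $\Rb$ is the restriction of a $K'$-quasiconformal homeomorphism of $\Rb$.
\end{cited}

\begin{cited}[John \cite{john1,john2}]\label{thmB}
If $g$ is a local $(1+\theta)$-quasi-isometry of a cube $Q$ and $\theta$ is small enough, depending on $n$, then there is an isometry $\gamma$ with $|g-\gamma|\le C\theta\ell(Q)$ on $Q$.
\end{cited}

Closeness of homeomorphisms of $\Rb$ is measured uniformly in the chordal metric. The normality of quasiconformal maps and Liouville's theorem (see \cite{R}) give the following fact, which we call \emph{compactness}. If $F_j$ are $K_j$-quasiconformal homeomorphisms of $\Rb$, $K_j\to1$, and the images of three fixed points converge to distinct limits, then a subsequence converges uniformly to a M\"obius map.

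The next elementary observation is not needed for Theorem~\ref{thm-main}, but it shows that the maps in (ii) are bi-Lipschitz when $L$ is close to $1$.

\begin{prop}\label{prop-bilip}
Let $n\ge2$ and $1\le L<L_1<L(\Omega)$. Every local $L$-quasi-isometry $f$ of $\Omega$ satisfies
\[
\Big(\frac1L-\frac1{L_1}\Big)|x-y|\le|f(x)-f(y)|\le\frac{LL_1}{L_1-1}|x-y|,\qquad x,y\in\Omega .
\]
\end{prop}

\begin{proof}
Let $\lambda$ be the inner length metric of $\Omega$ and let $x\ne y$. The map $z\mapsto f(z)+(f(x)-f(y))\lambda(z,x)/\lambda(y,x)$ identifies $x$ and $y$, so it is not a local $L_1$-quasi-isometry. Hence $|f(x)-f(y)|>(1/L-1/L_1)\lambda(x,y)$, which gives the lower bound. The same inequality for the identity, together with $|f(x)-f(y)|\le L\lambda(x,y)$, gives the upper bound.
\end{proof}

\subsection{Thin sets and perforations}
A set is \emph{thin} if it is covered by countably many smooth submanifolds of codimension at least $2$. In particular, countable sets are thin.

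\begin{lem}\label{lem-thin}
There is $K_*=K_*(n)>1$ such that, if $Z$ is a thin, relatively closed subset of an open set $G$ and $K\le K_*$, then every locally $K$-quasiconformal map of $G\setminus Z$ extends to a locally $K$-quasiconformal map of $G$.
\end{lem}

\begin{proof}
Local extensions are unique because $G\setminus Z$ is dense. So the map extends to a largest open set $G\setminus Z'$, where $Z'\subset Z$. Suppose $Z'\neq\varnothing$. By Baire's theorem, some $z\in Z'$ has a neighborhood $O$ such that $Z'\cap O$ lies in one submanifold $S$ of codimension at least $2$. We can take $O$ so that $O\setminus S$ is a $2$-bi-Lipschitz image of a ball minus a linear subspace. Then $O\setminus S$ is $C$-uniform, and by Theorem~\ref{thmA} the map extends quasiconformally to $O$. The dilatation does not increase, since $S$ has measure zero. This contradicts $z\in Z'$.
\end{proof}

\begin{lem}\label{lem-drill}
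Let $G$ be a domain diffeomorphic to $\Rn\setminus X$, where $X$ is closed and countable. Then $G$ contains a domain $G'$, diffeomorphic to a ball, such that $G\setminus G'$ is thin.
\end{lem}

\begin{proof}
We may assume $0\notin X$. The set $\{tx:x\in X,\ t\ge1\}$ is closed and is a countable union of rays. Its complement is open and star-shaped, hence diffeomorphic to a ball. Let $G'$ be the corresponding subset of $G$.
\end{proof}

A \emph{perforation} of a domain $V$ is the removal of a family of pairwise disjoint points and closed rectangular boxes which is locally finite in $V$. The result is again a domain. By a radial map near each box, it is diffeomorphic to $V$ minus a countable set, and the diffeomorphism can be taken to be the identity outside any given neighborhood of the boxes. By composition, the same holds for finitely many successive perforations.

\subsection{Whitney cubes}
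For a domain $U\ne\Rn$ and $0<\tau\le10^{-3}$, let $\cW_\tau(U)$ consist of the maximal closed dyadic cubes with $\diam Q\le\tau\dist(Q,\Rn\setminus U)$. They cover $U$, have disjoint interiors, and satisfy
\[
\tau d_U(x)/3\le\diam Q\le\tau d_U(x),\qquad x\in Q .
\]
If $\dist(Q,Q')\le100\diam Q$, it follows that $\ell(Q')/\ell(Q)\in\{\frac12,1,2\}$. Two cubes are \emph{neighbors} if their intersection has dimension $n-1$. We fix a smooth partition of unity $\{\eta_Q\}$ on $U$, with $\eta_Q\ge0$ supported in $\frac98Q$ and $|\nabla\eta_Q|\le C/\ell(Q)$.

\section{Linkages}\label{sec-link}

An \emph{axis} is an affine subspace of codimension $2$. In coordinates $\Rn=\mathbb C\times\R^{n-2}$, the axis \emph{over} $z\in\mathbb C$ is $\{z\}\times\R^{n-2}$. A \emph{hinge} is a set of $n$ points on an axis, consisting of the vertices and the barycenter of an $(n-2)$-simplex.

\begin{definition}
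A \emph{linkage} is a finite connected graph whose edges are labeled by pairwise disjoint hinges. Its vertices are called \emph{tiles}, and the points of the hinge between $T$ and $T'$ are \emph{joints} of both tiles. A \emph{$K$-configuration} is a family $(F_T)$ of $K$-quasiconformal homeomorphisms of $\Rb$ such that $F_T=F_{T'}$ at the common joints of $T$ and $T'$. It is \emph{isometric} if all $F_T$ are isometries.
\end{definition}

In an isometric configuration, $F_T^{-1}F_{T'}$ is a rotation about the axis of the hinge between $T$ and $T'$.

\begin{lem}\label{lem-limit}
Fix a linkage and one of its tiles $T_0$. If $K_j\to1$, every sequence of $K_j$-configurations with $F_{T_0}=\id$ has a subsequence which converges to an isometric configuration.
\end{lem}

\begin{proof}
By compactness we may assume that, for each edge, $F_T^{-1}F_{T'}$ converges to a M\"obius map $M$ which fixes the points $p_1,\dots,p_n$ of the hinge. It suffices to show that $M$ is an isometry. Represent $M$ by a matrix in $SO^+(n+1,1)$ and $p_i$ by null vectors $v_i$. Then $Mv_i=\lambda_iv_i$ with $\lambda_i>0$. For $i\ne j$ we have $\langle v_i,v_j\rangle\ne0$, so $\lambda_i\lambda_j=1$. As $n\ge3$, all $\lambda_i$ equal $1$. The $p_i$ lie on no sphere or hyperplane of the axis, so the span of the $v_i$ contains the null vectors of all points of the axis. Thus $M$ fixes the axis pointwise. It therefore fixes $\infty$, and is a similarity with ratio $1$.
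\end{proof}

\subsection{Two linkages}
The \emph{elbow} with small parameter $\alpha\ge0$ has three tiles $S_1,S_2,S_3$. The hinges $S_1S_2$, $S_2S_3$ and $S_3S_1$ lie over $0$, $\frac14$ and $-\frac14e^{i\alpha}$. Let $R$ be the rotation by $2\alpha$ about the axis over $0$.

\begin{lem}\label{lem-elbow}
For small $\alpha>0$, the elbow has exactly two isometric configurations with $F_{S_1}=\id$. In one, all three maps are the identity. In the other, $F_{S_2}=R$ and $F_{S_3}$ is the rotation by $\alpha$ about the axis over $-\frac14e^{i\alpha}$.
\end{lem}

\begin{proof}
The maps $F_{S_2}$ and $F_{S_3}$ are rotations, by angles $t$ and $s$, about the axes over $0$ and $-\frac14e^{i\alpha}$. They agree on the third hinge if and only if $e^{it}+e^{i\alpha}=e^{is}(1+e^{i\alpha})$. Taking absolute values gives $\cos(t-\alpha)=\cos\alpha$. The solutions are $(t,s)=(0,0)$ and $(2\alpha,\alpha)$.
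\end{proof}

Next we define the \emph{limiter} with small parameter $\beta\ge0$. Let $N=n(n+1)/2$. Infinitesimal rotations about axes span the Lie algebra of the isometry group, so we can fix axes $A_1,\dots,A_N$ whose infinitesimal rotations form a basis. Take tiles $T_0,\dots,T_N$, and join $T_{k-1}$ to $T_k$ by a hinge on $A_k$. The points of these $N$ hinges are the \emph{main joints}. For each $k$, choose coordinates in which $A_k$ lies over $0$, and add two tiles $T_k',T_k''$, with hinges
\[
T_kT_k'\ \text{ over }1,\qquad T_k'T_k''\ \text{ over }\zeta=2+i\beta,\qquad T_k''T_{k-1}\ \text{ over }-1 .
\]
In both linkages we choose the hinges to be pairwise disjoint when the parameter is $0$, and translate them with their axes as it varies. After a fixed dilation of the limiter, we may assume that all joints lie in $B(0,\frac12)$.

The main joints do not depend on $\beta$. By the proof of Lemma~\ref{lem-limit}, a M\"obius map which fixes all of them is a rotation about two different axes, so it is the identity. For an affine map $u$, let $\|u\|=\sup_{B(0,1)}|u|$.

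\begin{lem}\label{lem-limiter}
\textup{(a)} For every $\delta>0$ there are an arbitrarily small $\beta>0$ and a $K_1>1$ such that, in every $K_1$-configuration of the limiter, the maps $F_{T_0}^{-1}F_{T_k}$, $1\le k\le N$, are $\delta$-close to the identity.

\textup{(b)} For every small $\beta>0$ there is $\theta_\beta>0$ such that each isometry $\gamma$ with $\|\gamma-\id\|\le\theta_\beta$ belongs to an isometric configuration with
\[
F_{T_0}=\id,\qquad F_{T_N}=\gamma,\qquad \|F_T-\id\|\le C\|\gamma-\id\|\ \text{ for all }T .
\]
The constant $C$ does not depend on $\beta$.
\end{lem}

\begin{proof}
Consider an isometric configuration of the $k$th cycle of four tiles, with $T_{k-1}$ fixed. Then $T_k$ is rotated by an angle $t$ about $0$, and $T_k''$ by an angle $s$ about $-1$. A suitable motion of $T_k'$ exists if and only if
\begin{equation}\label{eq-fourbar}
|(\zeta+1)e^{is}-1-e^{it}|^2=|\zeta-1|^2 .
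\end{equation}
This implies $|1+e^{it}|\ge|\zeta+1|-|\zeta-1|$, and the right-hand side tends to $2$ as $\beta\to0$. Hence all admissible $t$ tend to $0$. For small $\beta$, the conclusion of (a) therefore holds with $\delta/2$ for isometric configurations, and Lemma~\ref{lem-limit} provides $K_1$.

At $s=t=0$, the partial derivatives of the left-hand side of \eqref{eq-fourbar} in $s$ and $t$ are $4\beta$ and $-2\beta$. So there is a solution $s(t)$ with $s(0)=0$ and $s'(0)=\frac12$, and $|s(t)|\le|t|$ on an interval which depends on $\beta$. On that interval all four motions are within $C|t|$ of the identity. By the inverse function theorem, every $\gamma$ near the identity is a product of rotations about $A_1,\dots,A_N$, in this order, by angles $|t_k|\le C\|\gamma-\id\|$. Let $F_{T_k}$ be the product of the first $k$ factors, and complete each cycle as above. This proves (b).
\end{proof}

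\subsection{Tiles as domains}
The tiles $S_1,S_2$ of the elbow and $T_0,T_N$ of the limiter are called \emph{terminal}. We realize the tiles of either linkage as Lipschitz domains with the following properties.
\begin{itemize}
\item The closures of two tiles meet only at their common joints.
\item Near a joint $p$, its two tiles are the cones $\{\pm(x-p)\cdot e_1>|x-p|/2\}$.
\item Outside $B(0,\frac34)$, the terminal tiles are the two \emph{rods} $\{\pm x_1>0,\ x_2^2+\dots+x_n^2<10^{-2}\}$, and the other tiles are empty.
\end{itemize}
For the parameter $0$, join the cones and the rod which belong to each tile by a tree, and thicken the trees. They can be chosen disjoint because $n\ge3$. For small parameters, apply a $2$-bi-Lipschitz diffeomorphism supported in $B(0,\frac34)$ which is a translation near each joint. From now on the parameters are in this range.

We use two systems of tiles. The first is the elbow, with its rods cut off at $|x_1|=4$. It lies in the Lipschitz domain $E$ formed by $B(0,1)$ and the two cut rods. For this system we put $U=E$ and $\ell(x)=1$.

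The second is the \emph{truss} in a domain $U\ne\Rn$, with parameters $\tau$ and $\beta$. Let $Q,Q'\in\cW_\tau(U)$ be neighbors, let $\ell$ be the smaller sidelength, and let $p$ be the center of $Q\cap Q'$. Place at $p$ a copy of the limiter, scaled by $\ell/100$, with its rods normal to the common face and cut off at distance $\ell/5$ from it. We use one fixed orientation for each of the $n$ normal directions. The copies lie in the pairwise disjoint balls $B(p,\ell/4)$. For each $Q$, merge the interior of $\frac9{10}Q$ and all terminal tiles whose rods enter it into a single tile $T_Q$. We say that $T_Q$ is \emph{attached} to $Q$, and that the nonterminal tiles of a limiter are attached to both of its cubes. For fixed $\beta$, the tiles are Lipschitz domains with finitely many shapes up to similarity. Let $\ell(x)$ be the sidelength of a Whitney cube containing $x$.

In either system, let $J$ be the set of joints and let $d(x)=\dist(x,J)$. Let $\cT(x)$ be the set of tiles which meet $B(x,4d(x))$. For the truss and $x\in Q$ we have
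\begin{equation}\label{eq-d}
d(x)\le2\diam Q\le2\tau d_U(x).
\end{equation}
So $d=d_{U\setminus J}$ on $U\setminus J$, and the tiles in $\cT(x)$ are attached to cubes within distance $20\diam Q$ of $x$. Up to similarities and $2$-bi-Lipschitz maps there are only finitely many local patterns, and tiles approach each other only as opposite cones. Hence there is $c_0=c_0(n)\in(0,1)$ such that, in both systems and for all $x\in U\setminus J$:
\begin{itemize}
\item[(T1)] $\cT(x)$ has at most $1/c_0$ elements;
\item[(T2)] if $x\in T$ and $T'\ne T$, then $\dist(x,T')\ge c_0d(x)$;
\item[(T3)] if $d(x)\le c_0\ell(x)$, then $\cT(x)$ consists of the two tiles at the joint nearest to $x$.
\end{itemize}

\subsection{Blending isometries}
Put $c_1=c_0/10$ and
\[
\omega_T(x)=\max\Big\{0,\ c_1d(x)+\min_{T'}\dist(x,T')-\dist(x,T)\Big\},\qquad \chi_T=\frac{\omega_T}{\sum_{T'}\omega_{T'}} .
\]
Each $\omega_T$ is $3$-Lipschitz and their sum is at least $c_1d$. If $|y-x|\le3c_1d(x)$, then $\chi_T(y)=0$ for $T\notin\cT(x)$. If in addition $x\in T$, then $\chi_T(y)=1$ by (T2). By (T1), $|\nabla\chi_T|\le C/d$.

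\begin{lem}\label{lem-blend}
Let $g_T$ be isometries which agree at common joints, and suppose that
\begin{equation}\label{eq-close}
|g_T-g_{T'}|\le\theta\ell(x)\ \text{ on }B(x,\ell(x))\quad\text{whenever }T,T'\in\cT(x),
\end{equation}
where $\theta>0$ is small, depending on $n$. Let $G\subset U\setminus J$ be open, let $W:G\to\Rn$ be smooth with $|W(x)-x|\le c_1d(x)$, and put
\[
\tilde g(x)=\sum_T\chi_T(W(x))\,g_T(x),\qquad x\in G .
\]
\textup{(a)} On any open set where $|DW|\le a$, with $0<a\le1$, the map $\tilde g$ is a local $(1+Ca\theta+C\theta^2)$-quasi-isometry.

\noindent\textup{(b)} If $x\in T$, or if $g_{T'}=g_T$ for all $T'\in\cT(x)$, then $\tilde g=g_T$ on $G\cap B(x,c_1d(x))$.
\end{lem}

\begin{proof}
For $y\in G\cap B(x,c_1d(x))$ we have $|W(y)-x|\le3c_1d(x)$, which gives (b).

Let $R_T=Dg_T$. For $T,T'\in\cT(x)$ we have $|R_T-R_{T'}|\le C\theta$ and
\[
|g_T(x)-g_{T'}(x)|\le C\theta d(x).
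\]
Indeed, if $d(x)>c_0\ell(x)$ this follows from \eqref{eq-close}. Otherwise, by (T3), the two maps agree at a point at distance $d(x)$ from $x$. Write $\mu_T=\chi_T\circ W$ and $\bar R=\sum\mu_TR_T$. Since $\sum\nabla\mu_T=0$ and $|\nabla\mu_T|\le Ca/d$, we get $|D\tilde g-\bar R|\le Ca\theta$ almost everywhere. Moreover,
\[
\bar R^{\,t}\bar R=I-\frac12\sum_{T,T'}\mu_T\mu_{T'}(R_T-R_{T'})^t(R_T-R_{T'}),
\]
so $\bar R(x)$ is within $C\theta^2$ of a rotation. As $\bar R$ is continuous, near each point the locally Lipschitz map $\tilde g$ has derivative within $Ca\theta+C\theta^2$ of a constant rotation. This proves (a).
\end{proof}

\section{Subdomains of limited flexibility}\label{sec-material}

In this section we prove the following theorem. The essential point is that its constants do not depend on $m$.

\begin{theorem}\label{thm-material}
For every $K>1$ there are $K_2>1$ and $\theta_0>0$ such that the following holds. For every domain $U\ne\Rn$ and every set $\Sigma\subset U$ there are domains $U=U_0\supset U_1\supset\cdots$ with these properties for each $m$.
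\begin{itemize}
\item[(a)] $U_m$ is obtained from $U$ by finitely many perforations, none of whose boxes meets $\Sigma$.
\item[(b)] Let $g$ be a local $(1+\theta_0)$-quasi-isometry of $U$ which is an isometry on $B(x,c_1d_U(x))$ for each $x\in\Sigma$. Then some local $(1+2^{-m}\theta_0)$-quasi-isometry of $U_m$ agrees with $g$ on $\Sigma\cap U_m$.
\item[(c)] Every locally $K_2$-quasiconformal map $f$ of $U_m$ has the form $h\circ\varphi$, where $h$ is locally $K$-quasiconformal on $U$, and $\varphi:U_m\to U$ is injective with $|\varphi(x)-x|\le d_U(x)/10$.
\end{itemize}
\end{theorem}

\subsection{Two preliminary lemmas}
The first lemma provides the labyrinth.

\begin{lem}\label{lem-lab}
Let $0<a\le10^{-3}$ and $1\le i\le n$, and let $V\ne\Rn$ be a domain. There are a family of pairwise disjoint closed boxes $H$, locally finite in $V$, and a function $w\in C^\infty(V)$ such that:
\begin{itemize}
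\item each $H$ lies in an open box $H^+\subset V$ which meets no other box of the family, and up to similarity the pair $(H,H^+)$ depends only on $a$ and $n$;
\item $\diam H\le a\,d_V(x)$ for $x\in H$;
\item $|w(x)-x_i|\le a\,d_V(x)$ on $V$, and $|\nabla w|\le a$ outside the boxes.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho$ and $\sigma$ be small positive constants. To each $Q\in\cW_{a/4}(V)$ we assign a periodic family of closed intervals in $\R$, with period $p_Q=\rho\ell(Q)$ and one interval of length $\sigma p_Q$ per period. We do this one cube at a time. We require the intervals of $Q$ to be at distance more than $2\sigma p_Q$ from those of each earlier $Q'$ with $\frac54Q\cap\frac54Q'\ne\varnothing$. There are at most $C$ such cubes. Each has $p_{Q'}/p_Q\in\{\frac12,1,2\}$, so it excludes a proportion at most $C\sigma$ of the translates of the family. Thus the choice is possible for small $\sigma=\sigma(n)$.

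For each interval $I$ of $Q$ which meets the $i$th factor of the cube $\frac98Q$, let $H$ be the box obtained by replacing that factor by $I$. Let $H^+$ be the open box obtained by moving each face of $H$ outward by $\sigma p_Q$. Then $H^+\subset\frac54Q$, and the first two assertions follow.

Choose a smooth $p_Q$-periodic function $s_Q$ with $|s_Q|\le p_Q$ and with $s_Q'=1$ outside the intervals of $Q$. Put
\[
w(x)=x_i-\sum_Q\eta_Q(x)s_Q(x_i).
\]
Then $|w-x_i|\le C\rho\,d_V$. If $x$ lies in no box, then $s_Q'(x_i)=1$ whenever $x\in\frac98Q$. Hence $|\nabla w(x)|=|\sum s_Q(x_i)\nabla\eta_Q(x)|\le C\rho$. It remains to take $\rho=a/C$.
\end{proof}

The second lemma shows that a truss reduces the dilatation from a fixed level to any prescribed one.

\begin{lem}\label{lem-factor}
There is $K'=K'(n)\in(1,K_*]$ such that, for every $K>1$, there are $\beta>0$ and $K_1>1$ with the following property. Consider the truss in $U$ with parameters $\tau$ and $\beta$. Let $\hat h$ be locally $K'$-quasiconformal on $U$. Suppose that for each tile $T$ some $K_1$-quasiconformal homeomorphism $F_T$ of $\Rb$ agrees with $\hat h$ at the joints of $T$. Then $\hat h=h\circ\psi$, where $h$ is locally $K$-quasiconformal on $U$, and $\psi:U\to U$ is injective with $|\psi(x)-x|\le\tau d_U(x)/10$.
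\end{lem}

\begin{proof}
Given $\delta>0$, take $\beta$ and $K_1\le1+\delta$ from Lemma~\ref{lem-limiter}(a). We write $o(1)$ for quantities which tend to $0$ with $\delta$, uniformly in all other data. Estimates near a Whitney cube $Q$ are made after rescaling $Q$ to the unit cube.

By compactness there are M\"obius maps $M_Q$ with $M_Q^{-1}F_{T_Q}=\id+o(1)$. The maps $F_T$ form a $K_1$-configuration of each limiter. Therefore
\begin{equation}\label{eq-MQ}
M_Q^{-1}M_{Q'}=\id+o(1)
\end{equation}
for neighbors, and hence for all $Q'$ which meet $20Q$.

Regard the $M_Q$ as matrices in $SO^+(n+1,1)$, and let $P^*$ denote the adjoint of $P$ for the Lorentz form. When the spectrum of $P^*P$ is close to $1$, the matrix $\pi(P)=P(P^*P)^{-1/2}$ is defined, depends smoothly on $P$, and preserves the form. Also $\pi(MPM')=M\pi(P)M'$ for M\"obius maps $M,M'$. Put
\[
M_x=\pi\Big(\sum_Q\eta_Q(x)M_Q\Big),\qquad h(x)=M_x(x).
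\]
By \eqref{eq-MQ} and the equivariance of $\pi$, the matrix function $x\mapsto M_Q^{-1}M_x$ is $I+o(1)$ in $C^1(10Q)$. So $M_x$ is a M\"obius map, and
\begin{equation}\label{eq-h}
M_Q^{-1}\circ h=\id+o(1)\quad\text{in }C^1(10Q).
\end{equation}
In particular, $h$ is locally $K$-quasiconformal when $\delta$ is small.

If $K'$ is close to $1$, Theorem~\ref{thmA} extends $\hat h|_{10Q}$ to a quasiconformal homeomorphism $F$ of $\Rb$, whose dilatation tends to $1$ as $K'\to1$. Consider a limiter on the boundary of $Q$. At each of its main joints, $F$ agrees with one of the maps $F_{T_k}$. So $M_Q^{-1}F$ moves these joints by $o(1)$. Only the identity among M\"obius maps fixes the main joints, and their position does not depend on $\beta$. By compactness, we can therefore fix $K'=K'(n)$ so that, for all small $\delta$,
\[
|M_Q^{-1}\hat h(x)-x|\le1/100,\qquad x\in10Q .
\]

For each $x\in U$ choose a Whitney cube $Q$ containing it. By the last estimate, \eqref{eq-h} and the contraction principle, there is a point $\psi(x)$ with $h(\psi(x))=\hat h(x)$ and $|\psi(x)-x|\le\ell(Q)/10$. Suppose $\psi(x)=\psi(y)$, and let $Q$ be the larger of the two chosen cubes. Then $x,y\in10Q$ and $\hat h(x)=\hat h(y)$. Since $\hat h$ is injective on $10Q$, we get $x=y$.
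\end{proof}

\subsection{Proof of Theorem~\ref{thm-material}}
We choose the constants in the following order. Let $\tau=c_1/100$. Let $a\le c_1/(100\sqrt n)$ be a small constant depending only on $n$, to be fixed in Step 2. Decrease $K$ so that $n$ successive applications of Theorem~\ref{thmA}, on the collar $H^+\setminus H$ of Lemma~\ref{lem-lab}, raise the dilatation from $K$ to at most $K'$. Then take $\beta$ and $K_1$ from Lemma~\ref{lem-factor}. The numbers $\theta_0$ and $K_2$ are chosen last.

\medskip
\textit{Step 1: the construction.}
Put $U_0=U$ and $\Sigma_0=\Sigma$. Given $\Sigma_k\subset U_k$, build the truss in $U_k$, and let $J_k$ be its set of joints. Let $\Sigma_{k+1}$ be the union of $\Sigma_k\setminus J_k$ and all its tiles. Put $V_0=U_k\setminus J_k$. For $i=1,\dots,n$, apply Lemma~\ref{lem-lab} to $V_{i-1}$ with index $i$. This gives a function $w_i$ and a family of boxes. Remove from $V_{i-1}$ those boxes which do not meet $\Sigma_{k+1}$, and call the result $V_i$. The other boxes are \emph{retained}. Finally put $U_{k+1}=V_n$, so that $\Sigma_{k+1}\subset U_{k+1}$.

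Property (a) is clear. Note also that if $T$ is a tile of the truss in $U_k$ and $m>k$, then $T\setminus U_m$ is countable.

\medskip
\textit{Step 2: proof of \textup{(b)}.}
Let $g$ be a local $(1+\theta)$-quasi-isometry of $U_k$, where $0<\theta\le\theta_0$, which is an isometry on $B(x,c_1d_{U_k}(x))$ for each $x\in\Sigma_k$. It suffices to construct a local $(1+\theta/2)$-quasi-isometry $\tilde g$ of $U_{k+1}$ which has the same property for $\Sigma_{k+1}$ and equals $g$ on $\Sigma_k\setminus J_k$.

By Theorem~\ref{thmB}, for each Whitney cube $Q$ of $U_k$ there is an isometry $g_Q$ with $|g-g_Q|\le C\theta\ell(Q)$ on $5Q$. If $g$ is an isometry on $5Q$, we take $g_Q=g$ there. For neighbors $Q,Q'$ we have $\|g_Q^{-1}g_{Q'}-\id\|\le C\theta$ in the coordinates of their limiter. Assume $C\theta_0\le\theta_\beta$. Apply Lemma~\ref{lem-limiter}(b) to $g_Q^{-1}g_{Q'}$, where $Q$ is the cube on the side of $T_0$, and compose the resulting configuration with $g_Q$. We obtain isometries $g_T$ for all tiles, with $g_{T_Q}=g_Q$. They agree at common joints and satisfy \eqref{eq-close} with $C\theta$ in place of $\theta$. If $g_Q=g_{Q'}$, all tiles of that limiter receive this same isometry.

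The map $W=(w_1,\dots,w_n)$ is smooth on $U_{k+1}$, and $|W(x)-x|\le\sqrt n\,a\,d(x)\le c_1d(x)$. Let $\tilde g$ be the map of Lemma~\ref{lem-blend}. We claim that
\begin{equation}\label{eq-iso}
\tilde g\ \text{ is an isometry on }\ U_{k+1}\cap B(x,c_1d(x))\quad\text{for each }x\in\Sigma_{k+1}.
\end{equation}
If $x$ lies in a tile, this is Lemma~\ref{lem-blend}(b). Let $x\in\Sigma_k\setminus J_k$. If a tile in $\cT(x)$ is attached to $Q'$, then $5Q'\subset B(x,40\tau d_{U_k}(x))$, and on this ball $g$ is a single isometry. So all $g_T$ with $T\in\cT(x)$ equal that isometry. Lemma~\ref{lem-blend}(b) now gives \eqref{eq-iso}, and also $\tilde g(x)=g(x)$. Since $d_{U_{k+1}}\le d$, the required property for $\Sigma_{k+1}$ follows from \eqref{eq-iso}.

It remains to estimate the strain. A retained box contains a point $x\in\Sigma_{k+1}$ and has diameter at most $a\,d(x)$. By \eqref{eq-iso}, $\tilde g$ is an isometry near each point of $U_{k+1}$ in such a box. The other points of $U_{k+1}$ form an open set on which $|DW|\le\sqrt n\,a$. There $\tilde g$ is a local $(1+Ca\theta+C\theta^2)$-quasi-isometry, by Lemma~\ref{lem-blend}(a). This constant $C$ depends on neither $a$ nor $\beta$. So we may fix $a$ with $Ca\le\frac14$, and require $C\theta_0\le\frac14$.

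\medskip
\textit{Step 3: proof of \textup{(c)}.}
Choose $K_2\le\min(K,K_*)$ so close to $1$ that Theorem~\ref{thmA} gives $K_1$-quasiconformal extensions from each of the finitely many shapes of tiles. Let $f$ be locally $K_2$-quasiconformal on $U_m$. We show, by downward induction on $k$, that
\[
f=h_k\circ\varphi_k,\qquad|\varphi_k(x)-x|\le d_{U_k}(x)/10,
\]
with $h_k$ locally $K$-quasiconformal on $U_k$ and $\varphi_k:U_m\to U_k$ injective. For $k=m$ take $h_m=f$ and $\varphi_m=\id$.

Assume this holds for $k+1$. Apply Theorem~\ref{thmA} on the collars of the removed boxes to extend $h_{k+1}$ from $V_n$ to $V_{n-1}$, and so on down to $V_0$. Then extend it over $J_k$ by Lemma~\ref{lem-thin}. By the choice of $K$, the result $\hat h$ is locally $K'$-quasiconformal on $U_k$.

Let $T$ be a tile of the truss in $U_k$. By Lemma~\ref{lem-thin} and Theorem~\ref{thmA}, $f|_{T\cap U_m}$ extends to a $K_1$-quasiconformal homeomorphism $F_T$ of $\Rb$. Let $x\in T\cap U_m$ tend to a joint $p$ of $T$. Since $p\notin U_{k+1}$, we have $\varphi_{k+1}(x)\to p$, and so
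\[
F_T(p)=\lim f(x)=\lim\hat h(\varphi_{k+1}(x))=\hat h(p).
\]
Lemma~\ref{lem-factor} now gives $\hat h=h_k\circ\psi$. Put $\varphi_k=\psi\circ\varphi_{k+1}$. This map is injective. By \eqref{eq-d} we have $d_{U_{k+1}}\le2\tau d_{U_k}$, and therefore
\[
|\varphi_k(x)-x|\le\tfrac1{10}d_{U_{k+1}}(x)+\tfrac\tau{10}d_{U_k}(\varphi_{k+1}(x))\le\tfrac{4\tau}{10}d_{U_k}(x).
\]
This completes the induction, and the case $k=0$ is (c). \qed

\section{A rigid domain without the extension property}\label{sec-example}

\subsection{An inseparable pair}
We need two bounded domains $P_1,P_2\subset\Rn$, with disjoint closures, such that
\begin{equation}\label{eq-insep}
\text{no homeomorphism of $\Rb$ maps $P_1$ and $P_2$ into disjoint closed balls.}
\end{equation}

Let $n\ge4$. Take two disjoint smooth spheres, of dimensions between $2$ and $n-2$, one of which is not null-homotopic in the complement of the other in $\Rb$. For $n\ge5$ use linked round spheres of dimensions $2$ and $n-3$. For $n=4$ use the pair of $2$-spheres of Andrews and Curtis \cite{AC}. Let $P_1,P_2$ be thin tubular neighborhoods of the spheres. Then \eqref{eq-insep} holds, because a sphere contracts in any ball containing it. Let $Z_j$ be one normal disc of $P_j$. It has codimension at least $2$, and $P_j\setminus Z_j$ is diffeomorphic to a ball.

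Let $n=3$. Take a self-similar Antoine necklace $\mathcal N$, generated by similarities $\sigma_1,\dots,\sigma_q$ which map a solid torus $\Theta$ onto a closed chain of disjoint linked tori in its interior; see \cite{FW}. Antoine \cite{A} proved that no topological $2$-sphere in $\R^3\setminus\mathcal N$ separates $\mathcal N$. Choose a thickened tree $Y\subset\Theta\setminus\bigcup_j\operatorname{int}\sigma_j(\Theta)$ which meets $\partial\Theta$ in a disc $\Delta$, meets each $\sigma_j(\Theta)$ in $\sigma_j(\Delta)$, and joins $\sigma_j(Y)$ smoothly there. Let $Y^\infty$ be the interior of the union of all sets $\sigma_{j_1}\cdots\sigma_{j_k}(Y)$, $k\ge0$. Put $P_1=\sigma_1(Y^\infty)$. Let $P_2$ consist of $\sigma_2(Y^\infty),\dots,\sigma_q(Y^\infty)$, joined by a thickened tree outside the tori $\sigma_j(\Theta)$. The closures of $P_1$ and $P_2$ both meet $\mathcal N$, and together they cover it. So \eqref{eq-insep} follows from Antoine's theorem. In this case we put $Z_1=Z_2=\varnothing$.

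\subsection{Construction of the domain}
Recall the domain $E$ which contains the elbow, and note that $d_E\le1$. Let $\Gamma\subset\partial E$ be the lateral boundary of the rod of $S_1$ outside $B(0,1)$. A M\"obius map which fixes $\Gamma$ pointwise is the identity. By Theorem~\ref{thmA} and compactness, we can fix $K\in(1,K_*]$ such that every locally $K$-quasiconformal map of $E$ extends to a homeomorphism $F$ of $\Rb$, and
\begin{equation}\label{eq-K}
F=\id\ \text{ on }\Gamma\quad\Longrightarrow\quad|F-\id|\le1/10\ \text{ on }E .
\end{equation}
Let $K_2$ and $\theta_0$ be given by Theorem~\ref{thm-material}.

Put $U=E\setminus J$, where $J$ is the set of joints of the elbow, and put $\Sigma=S_1\cup S_2\cup S_3$. Apply Lemma~\ref{lem-blend}, with $W=\id$, to the second configuration of Lemma~\ref{lem-elbow}. Fix $\alpha>0$ so small that the resulting map $g$ is a local $(1+\theta_0)$-quasi-isometry of $U$. By Lemma~\ref{lem-blend}(b), $g$ satisfies the hypothesis of Theorem~\ref{thm-material}(b). We obtain domains $U_m\subset E$ and local $(1+2^{-m}\theta_0)$-quasi-isometries $g_m$ of $U_m$ with
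\begin{equation}\label{eq-gm}
g_m=\id\ \text{ on }S_1\cap U_m,\qquad g_m=R\ \text{ on }S_2\cap U_m .
\end{equation}
All removed boxes lie in $B(0,1)$, because they avoid $\Sigma$.

Choose a small closed ball $D\subset\{5<|x|<7\}$ with $D\cap R(D)=\varnothing$, and scale $P_1,P_2$ so that they lie in its interior. For $j=1,2$, let $X_j$ consist of $S_j$, of $P_j$, and of a thin tube in $\{3<|x|<8\}$ which prolongs the rod of $S_j$ and joins it to $P_j$ away from $\overline{Z_j}$. Add to $X_1$ an exit tube in $\{|x|>3\}$, whose part outside $B(0,9)$ runs straight to the point $-110e_2$. Since $n\ge3$, we can choose the core arcs of the tubes in general position, and then the tubes so thin, that
\begin{equation}\label{eq-gap}
\kappa:=\dist\big(X_1\setminus B(0,1),\ (X_2\cup R(X_2))\setminus B(0,1)\big)>0
\end{equation}
and $\overline{X_2}\cap R(D)=\varnothing$.

For $m\ge1$ let $s_m(x)=2^{-m}(e_1+e_2+x/100)$. The balls $s_m(B(0,10))$ are pairwise disjoint, and the images of the exit tube join them to the half-ball $X_0=\{|x|<2,\ x_2<0\}$. Put
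\[
X=X_0\cup\bigcup_ms_m(X_1),\qquad\Omega_0=X\cup\bigcup_ms_m(E\cup X_2),\qquad Z=\bigcup_ms_m(Z_1\cup Z_2).
\]

The domains $X$ and $X_2$ are uniform. Indeed, each consists of Lipschitz pieces of finitely many shapes, arranged in a rooted tree, with sizes decreasing geometrically along the branches. Points in one piece, or in two adjacent pieces, are joined as in a Lipschitz domain. For any other pair $x,y$, go up from each point to the first common ancestor, and join the two paths within that piece. By self-similarity, the pieces crossed below the ancestor have diameter at most a constant times $|x-y|$. Their sizes grow geometrically on the way up, so the curve satisfies both conditions in the definition of uniformity.

Every compact subset of $\Omega_0\setminus Z$ lies in an open subset which consists of finitely many smooth cells joined by tubes in the pattern of a tree, and which is therefore diffeomorphic to $\Rn$. Hence $\Omega_0\setminus Z$ is diffeomorphic to $\Rn$. This is the smooth form of Brown's monotone union theorem \cite{B}, a standard consequence of the disc theorem \cite[Chapter 8]{H}.

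Let $G_m=U_m\cup(E\setminus\overline{B(0,2)})$. This set differs from $U_m$ by countably many points. Let $\Omega_1$ be obtained from $\Omega_0$ by replacing $s_m(E)$ by $s_m(G_m)$ for each $m$. The domain $G_m$ is diffeomorphic to $E$ minus a countable set, by a map which is the identity outside $B(0,2)$. So $\Omega_1\setminus Z$ is diffeomorphic to $\Rn$ minus a closed countable set. By Lemma~\ref{lem-drill}, there is a domain $\Omega\subset\Omega_1$, diffeomorphic to a ball, such that $\Omega_1\setminus\Omega$ is thin. It is bounded, and it is dense in $\Omega_1$.

\subsection{Proof of Theorem~\ref{thm-main}}

\textit{Proof of \textup{(i)}.}
Let $f$ be locally $K_0$-quasiconformal on $\Omega$. The conditions imposed on $K_0$ below do not depend on $m$. By Lemma~\ref{lem-thin}, $f$ extends to the union of $\Omega_1$, $X$ and all the sets $s_m(X_2\cup S_3)$. By Theorem~\ref{thmA}, $f|_X$ extends to a quasiconformal homeomorphism of $\Rb$. After composing $f$ with the inverse of that homeomorphism, we may assume that $f=\id$ on $X$. The dilatation of the new map still tends to $1$ as $K_0\to1$.

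Fix $m$ and let $u=s_m^{-1}\circ f\circ s_m$. If $K_0$ is close to $1$, Theorem~\ref{thm-material}(c) gives $u=h\circ\varphi$ on $U_m$. By Lemma~\ref{lem-thin} and the choice of $K$, $h$ extends to a homeomorphism $F$ of $\Rb$. If $x\in U_m$ tends to a point $z\in\partial U$, then $\varphi(x)\to z$, and so
\begin{equation}\label{eq-bv}
u(x)\to F(z).
\end{equation}
In particular $F=\id$ on $\Gamma$. By \eqref{eq-K}, $u$ is injective and $|u-\id|\le1/5$ on $U_m$. A local homeomorphism which is injective on a dense open set is injective, so both statements hold on $G_m$.

By Theorem~\ref{thmA}, the restrictions of $u$ to $X_2$ and $S_3$ extend to homeomorphisms $F_{S_2}$ and $F_{S_3}$ of $\Rb$ with dilatation close to $1$. By \eqref{eq-bv} at the joints, they form a configuration of the elbow together with $F_{S_1}=\id$. By Lemmas~\ref{lem-limit} and~\ref{lem-elbow}, if $K_0$ is close enough to $1$, then
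\[
\sup_{X_2}|u-\id|<\min(\kappa,1)\qquad\text{or}\qquad\sup_{X_2}|u-R|<\min(\kappa,1).
\]
Now $u$ is injective on each of $G_m$, $X_1$ and $X_2$. By \eqref{eq-gap}, the sets $X_1\setminus B(0,1)$ and $X_2\setminus B(0,1)$ have disjoint images. Also, $u$ maps $G_m\cap B(0,1)$ into $B(0,2)$, and maps $(X_1\cup X_2)\setminus E$ into the complement of $B(0,2)$. Finally, $u(G_m\cup X_2)\subset B(0,9)$.

It follows that $f$ maps $\Omega_1\cap s_m(B(0,9))$ injectively into $s_m(B(0,9))$, for every $m$. These balls are disjoint and $f$ is the identity outside them. Hence $f$ is injective.

\medskip
\textit{Proof of \textup{(ii)}.}
Define $f_m$ on $\Omega$ to be $s_mg_ms_m^{-1}$ on $s_m(U_m)$, to be $s_mRs_m^{-1}$ on $s_m(X_2)$, and to be the identity on $X$ and on $s_k(E\cup X_2)$ for $k\ne m$. These open sets cover $\Omega$, and by \eqref{eq-gm} the definitions agree where they overlap. So $f_m$ is a local $(1+2^{-m}\theta_0)$-quasi-isometry. Since $\Omega$ is dense in $s_m(P_1\cup P_2)$, a homeomorphic extension of $f_m$ would map $s_m(P_1)$ and $s_m(P_2)$ into the disjoint closed balls $s_m(D)$ and $s_m(R(D))$. This contradicts \eqref{eq-insep}. As $m$ is arbitrary, (ii) follows.

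\medskip
\textit{Proof of \textup{(iii)}.}
Join a point of the exit tube to a point of $R(P_2)$ by an arc in $B(0,9)\setminus(\overline E\cup\overline{X_2})$. Let $\Phi_0$ be a diffeomorphism with compact support in that open set which moves the first point to the second. Put $\Phi=s_m\Phi_0s_m^{-1}$ on $s_m(B(0,9))$ for each $m$, and $\Phi=\id$ elsewhere. This is a bi-Lipschitz homeomorphism of $\Rn$, and it is the identity near each set $s_m(\overline E\cup\overline{X_2})$.

The map of $\Phi(\Omega)$ which equals $f_m$ on $\Omega\cap s_m(E\cup X_2)$, and equals the identity elsewhere, is therefore a local $(1+2^{-m}\theta_0)$-quasi-isometry. It maps $\Omega\cap s_m(P_2)$ onto a dense open subset of $s_m(R(P_2))$. It also fixes each point of the nonempty open set $\Phi(\Omega\cap s_m(X_1))\cap s_m(R(P_2))$. So it is not injective, and $L(\Phi(\Omega))=1$. \qed

\end{document}
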